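# The curse of intrinsic dimension in generative models is computational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider learning the image of the uniform distribution on $[0,1]^d$ by an unknown $L$-Lipschitz map when $d$ is large. A point mass already achieves Wasserstein error $L\sqrt d$. We prove that reaching a small fixed fraction of this error is at least as hard as breaking noisy 3-XOR, even if the map has bounded derivatives of any prescribed order. This excludes polynomial-time learners that return a moderately Lipschitz generator under the usual hardness assumption, and learners that return any sampler under its nondeterministic version. We also determine the minimax risk up to universal constants, jointly in the sample size, the dimension, the noise and the contamination, for sample sizes up to doubly exponential in $d$ and large enough ambient dimension. Error $\delta L\sqrt d$ takes $(\delta^2d)^{\Theta(1/\delta^2)}$ observations, and additional smoothness does not improve the risk before $e^d$ observations.

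## 1. Introduction

A common explanation for the success of generative models is that data in $\mathbb R^D$ are driven by a latent variable of much smaller dimension $d$. Schreuder, Brunel and Dalalyan (2021) made this precise. Suppose the data are distributed as $g^*(U)$, where $U$ is uniform on $[0,1]^d$, $d\ge3$, and $g^*$ is $L$-Lipschitz. Then the Wasserstein GAN trained on $n$ observations has error at most $CL\sqrt d\,n^{-1/d}$. This bound needs no density and does not involve $D$.

However, $L\sqrt d$ also bounds the diameter of the support, so the guarantee is informative only when $n$ is exponential in $d$. The intrinsic dimension of natural images is estimated at a few dozen (Pope et al., 2021). For $d=40$ and $n=10^6$, the factor $n^{-1/d}$ is about $0.7$. The curse of dimensionality has thus been moved from $D$ to $d$, and we ask whether it has to remain there.

- **[Q1]** *For a small constant $\delta$, can error $\delta L\sqrt d$ be reached in time polynomial in $d$?*
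- **[Q2]** *With unlimited computation, what is the best error as a function of both $n$ and $d$?*
- **[Q3]** *Does further smoothness of $g^*$ change either answer?*

We answer Q1 negatively, under cryptographic assumptions. We answer Q2 with matching bounds, which show that the obstacle is not a lack of data. For $n\le e^d$, smoothness changes neither conclusion.

We write $|\cdot|$ for the Euclidean norm, $\mathcal U_d$ for the uniform law on $[0,1]^d$, and $P_g=g\sharp\,\mathcal U_d$. The letters $c,C$ denote positive universal constants, and a subscript indicates dependence on a parameter. For a function class $\mathcal F$ we set $\mathsf d_{\mathcal F}(P,Q)=\sup_{f\in\mathcal F}|\mathbf E_Pf-\mathbf E_Qf|$. The 1-Lipschitz functions give the distance $\mathsf W_1$. The norm $\|\mathtt D^jg\|$ is the operator norm of the $j$-th differential, viewed as a multilinear map.

Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 treats the exact Wasserstein GAN, and Section 5 states the main results. Open questions are in Section 6 and the proofs are in Section 7.

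## 2. Related work (and contributions)

Rates governed by the intrinsic dimension have been refined for smooth manifolds and generators by Divol (2022), Tang and Yang (2023) and Stéphanovitch et al. (2024). Chakraborty et al. (2026) obtain such rates for flow matching. These results treat $d$ as fixed. In high dimension, Arora et al. (2017) and Stanczuk et al. (2021) pointed out that the empirical Wasserstein objective is misleading. Bai et al. (2019) showed that restricted discriminators help for certain parametric generators.

The closest statistical results are the following two. Bizeul and Klartag (2025) use low-degree approximation to obtain the squared-error rate $\log d/\log n$ in Lipschitz regression. We use the same approximation principle, but our inputs $U_i$ are unobserved. The preprint arXiv:2612.27425 contains a lower bound on Wasserstein sample complexity of the same form as (3) below, for a class of regular densities on $\mathbb R^d$. Our bounds concern undominated models in large ambient dimension, allow adversarial corruption, and continue beyond $n=e^d$.

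Hardness of learning to generate goes back to Kearns et al. (1994). Chen, Li and Li (2022) prove a statistical query lower bound for shallow generators in total variation. Song (2024) proves cryptographic hardness of score estimation. These last two constructions hide a single non-Gaussian direction, which does not obstruct a constant relative Wasserstein error. Chen, Li, Li and Meka (2022) use local pseudorandom generators to build networks that fool all efficient discriminators while being far from the target in $\mathsf W_1$. We borrow from them the idea of using local pseudorandomness.

Their result concerns the GAN objective, and two further steps are needed to rule out learning algorithms. First, the hard distribution must have a dimension-free Lipschitz constant without revealing its structure. Second, closeness in $\mathsf W_1$ is not known to be efficiently checkable, so the learner's output must be used in some other way. Providing these two steps is our main contribution.

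## 3. Problem statement

Let $\mathcal G_L$ be the set of $L$-Lipschitz maps from $[0,1]^d$ to $\mathbb R^D$. For an integer $\beta\ge1$, let $\mathcal G^\beta\subset\mathcal G_1$ be the set of maps with $\|\mathtt D^jg\|\le1$ everywhere for $1\le j\le\beta$. Let $\mathcal F^\beta$ be the analogous class of real functions on $\mathbb R^D$. We assume $n,d\ge3$ and $0\le\varepsilon\le1/4$, and use the sampling model of Schreuder et al. (2021).

**Assumption A:** There are i.i.d. $U_1,\dots,U_n\sim\mathcal U_d$ and random vectors $\xi_i$ with $\mathbf E|\xi_i|\le\sigma$ such that $X_i=g^*(U_i)+\xi_i$ for all but at most $\varepsilon n$ indices. The noise, the exceptional indices and their values may depend on everything else.

The minimax risk is
$$\mathfrak R=\inf_{\hat P}\ \sup\ \mathbf E\,\mathsf W_1(\hat P,P_{g^*}),$$
where the supremum is over $g^*\in\mathcal G_L$ and all data distributions satisfying Assumption A.

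For Q1 we take $\sigma=\varepsilon=0$ and $D=2d$. A *learner of size $T$* is a randomized circuit of size $T$ that reads $n\le T$ observations. It outputs a sampler, that is, a circuit mapping random bits to $\mathbb R^D$.

The learner is *$\delta$-accurate on $\mathcal G^\beta$* if, for every $g^*\in\mathcal G^\beta$ with values in $[-1,1]^D$, the law $\hat P$ of the sampler satisfies $\mathsf W_1(\hat P,P_{g^*})\le\delta\sqrt d$ with probability at least $0.9$.

It is also *regular* if, on this event, the sampler evaluates a $\delta\sqrt d$-Lipschitz map $\hat g:[0,1]^{d'}\to\mathbb R^D$ at a uniform point, for some $d'\le T$. Thus $\hat g$ may have a much larger latent dimension and Lipschitz constant than $g^*$. Our reductions need only $\mathrm{poly}(T)$ digits of each real number, and we ignore rounding.

We now describe noisy 3-XOR. Fix an integer $\Delta$ and $\eta\in(0,1/2)$, and let $m=\Delta q$. Draw $A\in\{0,1\}^{m\times q}$ uniformly among matrices with three ones per row. Let $\mathcal X_A$ be the law of $As+b \bmod 2$, where $s$ is uniform on $\{0,1\}^q$ and $b$ has independent Bernoulli$(\eta)$ entries. Call $A$ *$T$-broken* if some circuit of size $T$ satisfies
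$$\mathbf P(\text{accept a uniform string})-\mathbf P(\text{accept a draw from }\mathcal X_A)\ge1/T.$$

**Assumption B:** For all constants $\Delta,\eta$ and every $T$ polynomial in $q$, the fraction of $T$-broken matrices tends to zero as $q\to\infty$.

**Assumption B′:** The same holds for nondeterministic circuits.

The *exponential versions* of these assumptions take $T=e^{c_{\Delta,\eta}q}$.

Assumption B is the sparse learning-parity-with-noise assumption, which originates in Feige (2002) and Alekhnovich (2003); see also Applebaum et al. (2008). Assumption B′ asks for pseudorandomness in the sense of Rudich (1997). It is stronger and less studied. The shortest known refutation witnesses for such systems have polynomial size only from about $q^{1.4}$ constraints on (Feige et al., 2006).

## 4. Warming up: the exact Wasserstein GAN needs exponentially many observations

The uniform law on a unit cube is a $(2\pi)^{-1/2}$-Lipschitz image of the standard Gaussian. Hence every 1-Lipschitz function $\varphi$ on a unit cube of any dimension satisfies
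$$\mathbf E\,e^{\lambda(\varphi(U)-\mathbf E\varphi(U))}\le e^{\lambda^2/(4\pi)},\qquad\lambda\in\mathbb R.\tag{1}$$
This gives a quantitative form of the phenomenon described by Stanczuk et al. (2021). Let $\hat P_n$ be the empirical measure.

**Proposition 1.** *Let $D\ge d$, $g^*(u)=L(u,0)$ and $\sigma=\varepsilon=0$. If $\hat g$ minimizes $\mathsf W_1(P_g,\hat P_n)$ over a class containing the constant maps, then*
$$\mathbf E\,\mathsf W_1(P_{\hat g},P_{g^*})\ge L\big(\sqrt d/9-1-\sqrt{\log n}\big).$$

To see this, take $L=1$. Comparison with the centre of the cube gives $\mathbf E\,\mathsf W_1(P_{\hat g},\hat P_n)\le\sqrt{d/12}$. On the other hand, $|U-U_i|$ is a $\sqrt2$-Lipschitz function of $(U,U_i)$ with second moment $d/6$. So (1) yields
$$\mathbf E\,\mathsf W_1(\hat P_n,P_{g^*})\ge\mathbf E\min_i|U-U_i|\ge\sqrt{d/6}-1-\sqrt{\log n}.$$
The triangle inequality concludes the proof, since $6^{-1/2}-12^{-1/2}>1/9$.

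## 5. Main results: computing time versus sample size

The first theorem is an unconditional reduction.

**Theorem 1.** *There are universal constants $\Delta,\eta,C$ and, for each $\beta\ge1$, a constant $\delta>0$ with the following property. Let $d$ be large enough and $q=\lfloor d/(\Delta+1)\rfloor$. Suppose that a learner of size $T\ge d$ is $\delta$-accurate on $\mathcal G^\beta$.*

*(a) If the learner is regular, at least three quarters of the matrices $A$ are $T^C$-broken.*

*(b) In any case, at least three quarters of the matrices $A$ are $T^C$-broken by nondeterministic circuits.*

Thus no regular learner has polynomial size under Assumption B, and no learner at all has polynomial size under Assumption B′. The exponential versions give $T\ge e^{cd}$. Resampling $e^{C_\delta d}$ stored observations is $\delta$-accurate, so under exponential B′ the optimal size is $e^{\Theta(d)}$.

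The hard generators are simple: each output coordinate depends on at most four latent coordinates. The difficulty lies in finding a good sampler, since a small one exists.

To answer Q2, define
$$r_{n,d}=\begin{cases}\sqrt{d/(1\vee\kappa)},& n\le e^d,\\ n^{-1/d},& n>e^d,\end{cases}\qquad\text{where}\quad\kappa=\frac{\log n}{\log(ed/\log n)}.$$
For $n\le e^d$, direct substitution shows that $\kappa\le d$ and
$$\log n\le\kappa\log(ed/\kappa)\le2\log n.\tag{2}$$

**Theorem 2.** *For every $D$, there is an estimator $\hat g\in\mathcal G_L$ such that, under Assumption A with $g^*\in\mathcal G_L$,*
$$\mathbf E\,\mathsf W_1(P_{\hat g},P_{g^*})\le C\Big\{L(\log n)^{1/d}r_{n,d}+\sigma+L\varepsilon\sqrt{d\wedge\log(1/\varepsilon)}\Big\}.$$
*If $D\ge 2d\vee\log n$, then*
$$\mathfrak R\ge c\Big\{Lr_{n,d}+\sigma+L\varepsilon\sqrt{d\wedge\log(1/\varepsilon)}\Big\}.$$

The factor $(\log n)^{1/d}$ is at most $e$ for all $n\le\exp(e^d)$, so the bounds match on that whole range.

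Take $D\ge2d$, $\sigma=\varepsilon=0$ and $C/\sqrt d\le\delta\le c$. By (2), the smallest sample size $n_\delta$ for which $\mathfrak R\le\delta L\sqrt d$ satisfies
$$\log n_\delta\asymp\delta^{-2}\log(\delta^2d).\tag{3}$$
The task of Theorem 1 therefore needs only polynomially many observations.

For $e^d<n\le\exp(e^d)$, Theorem 2 removes the factor $\sqrt d$ from the bound $L\sqrt d\,n^{-1/d}$. It also shows that the cost of outliers is bounded independently of both dimensions.

The last result completes the answer to Q3.

**Theorem 3.** *Let $n\le e^d$, $D\ge2d\log(ed)$ and $\sigma=\varepsilon=0$. For every $\beta\ge1$,*
$$c_\beta\,r_{n,d}\le\inf_{\hat P}\sup_{g^*\in\mathcal G^\beta}\mathbf E\,\mathsf d_{\mathcal F^\beta}(\hat P,P_{g^*})\le C\,r_{n,d}.$$

The faster rates known for smooth generators and smooth discriminators can therefore take effect only after exponentially many observations.

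## 6. Conclusion and outlook

For Lipschitz generative models, a fixed relative accuracy requires polynomially many observations. Under the stated assumptions it requires superpolynomial, and plausibly exponential, computation. Smoothness of the generator is therefore not enough to explain efficient learning in high intrinsic dimension.

Several questions remain open. For arbitrary samplers we needed Assumption B′, and we do not know whether Assumption B suffices. We have not determined whether the factor $(\log n)^{1/d}$ is necessary for doubly exponential $n$. Finally, the estimator of Theorem 2 uses the values of $d$, $L$ and $\varepsilon$.

## 7. Proofs

### 7.1. Proof of Theorem 1

For $z\in\mathbb C^m=\mathbb R^{2m}$, write $\langle z\rangle=m^{-1}\sum_jz_j$ and $\|z\|=|z|/\sqrt m$. Products of vectors are taken coordinatewise. For a real vector $y$, let $\mathsf e(y)=(e^{2\pi\mathrm iy_j})_j$.

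Set $\tau=10^{-4}$ and $\eta=(\tau/21)^2$, and fix an integer $J$ with $2^{-J}\le\eta$. Let $\Delta$ be a sufficiently large constant and $K=9\Delta/\eta$. Note that $q+m\le d\le2m$.

**Step 1: The generators.** Consider the random variable
$$\zeta=\sum_{l=1}^J2^{-l}b_l+2^{-J}V+\eta N,$$
where the $b_l$ are Bernoulli$(\eta)$, $V$ is uniform on $[0,1]$, $N$ is standard Gaussian, and all are independent. Modulo 1, it has a smooth positive density, so its quantile function $Q$ is smooth on $[0,1]$. Also,
$$\mathbf E|e^{2\pi\mathrm i\zeta}-1|^2\le4\pi\mathbf E|\zeta|\le38\eta.$$

Call a row of $A$ *heavy* if its support meets the supports of more than $K$ other rows. By Markov's inequality this has probability at most $9\Delta/K=\eta$. For $(\theta,v)\in[0,1]^{q+m}$, define
$$g_0(\theta,v)=\mathsf e(v),\qquad g_A(\theta,v)=\mathsf e(y),\quad y_j=\begin{cases}v_j,&\text{row }j\text{ is heavy},\\(A\theta)_j+Q(v_j),&\text{otherwise}.\end{cases}$$

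Each output is a fixed smooth function of a set $S_j$ of at most four inputs. Each input belongs to at most $K+1$ of these sets. Hence, for unit vectors $w_1,\dots,w_k$,
$$|\mathtt D^kg_A[w_1,\dots,w_k]|^2\le C_k\sum_j\sum_{i\in S_j}w_{1,i}^2\le C_k(K+1).$$
After adding dummy coordinates, $g_A/L_\beta$ and $g_0/L_\beta$ therefore belong to $\mathcal G^\beta$ for some constant $L_\beta\ge1$.

Take $\delta=\tau/(2L_\beta)$. After rescaling, the learner attains error $\tau\sqrt m$ on $g_A$ and on $g_0$. In the regular case it does so with a $\tau\sqrt m$-Lipschitz map.

**Step 2: From the torus to bits.**

**Lemma 7.1.** *Suppose a test accepts $P_{g_0}^{\otimes n}$ with probability at least $1/2$ higher than $P_{g_A}^{\otimes n}$. Then a circuit of polynomially related size accepts a uniform string with probability at least $1/(2nJ)$ higher than a draw from $\mathcal X_A$. The same holds for nondeterministic tests and circuits.*

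*Proof.* For $0\le l\le J$, let $H_l$ be the law of
$$2^{-l}w_l+\sum_{i=l+1}^J2^{-i}(As_i+b_i)+2^{-J}(A\theta'+V)+\eta N\pmod 1,$$
after its heavy coordinates are replaced by fresh uniform variables. Here $w_l$ is uniform on $\{0,\dots,2^l-1\}^m$, $s_i$ is uniform on $\{0,1\}^q$, and $\theta'\sim\mathcal U_q$. The vectors $b_i,V,N$ have i.i.d. coordinates as in Step 1. All these variables are independent.

Since $\sum_i2^{-i}s_i+2^{-J}\theta'\sim\mathcal U_q$, we have $\mathsf e\sharp H_0=P_{g_A}$. Since $2^{-J}(w_J+V)$ is uniform, we have $\mathsf e\sharp H_J=P_{g_0}$.

Given $x\in\{0,1\}^m$, replace the term $2^{-l}w_l$ by $2^{-(l-1)}w_{l-1}+2^{-l}x$. If $x$ is uniform, the result has law $H_l$. If $x=As_l+b_l\bmod2$, then $2^{-l}(As_l+b_l-x)\in2^{-(l-1)}\mathbb Z^m$. This difference is absorbed by $w_{l-1}$, so the result has law $H_{l-1}$.

We can thus pass from $P_{g_A}^{\otimes n}$ to $P_{g_0}^{\otimes n}$ in $nJ$ steps. Each step replaces one draw from $\mathcal X_A$ by a uniform string. One of them increases the acceptance probability by at least $1/(2nJ)$. Fixing all other randomness by averaging gives the circuit. ∎

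**Step 3: Typical matrices.** For $\theta\in[0,1]^q$, put
$$z_\theta=\mathsf e(A\theta),\qquad\mu=\frac1q\sum_ie^{2\pi\mathrm i\theta_i},\qquad w_\theta=A(\mathsf e(\theta)-\mu\mathbf 1).$$
Call $A$ *typical* if its rows are distinct, at most $100\eta m$ of them are heavy, and for all $\theta$,
$$|\langle z_\theta\rangle-\mu^3|\le0.01,\qquad|\langle w_\theta\rangle|\le0.01,\qquad\big|\langle z_\theta\overline{w_\theta}\rangle-3\mu^2(1-|\mu|^2)\big|\le0.01.\tag{4}$$

The first condition fails with probability $O(m^2/q^3)=o(1)$. The second fails with probability at most $0.01$.

Each average in (4) involves $m$ i.i.d. terms bounded by 6. If the three indices of a row were independent, the means would be exactly $\mu^3$, $0$ and $3\mu^2(1-|\mu|^2)$. Requiring distinct indices changes them by $O(1/q)$. All quantities in (4) are $C$-Lipschitz in $\theta$ for the sup norm. Hoeffding's inequality on a net of size $C^q$ shows that (4) fails with probability at most $C^qe^{-c\Delta q}=o(1)$.

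So at least 98% of the matrices are typical. For each of them,
$$\mathbf E\|g_A(\theta,v)-z_\theta\|\le\sqrt{38\eta+400\eta}\le\tau.\tag{5}$$

Let $\Pi_A$ be the orthogonal projection onto the complex column span of $A$, and define
$$\Theta_A(z)=\|\Pi_A(z-\langle z\rangle\mathbf 1)\|.$$

**Lemma 7.2.** *If $A$ is typical and $|\langle z_\theta\rangle|\in[0.46,0.54]$, then $\Theta_A(z_\theta)\ge0.1$. In contrast, if $z$ is independent of the random matrix $A$ and $\|z\|\le1$, then $\mathbf E\,\Theta_A(z)^2\le2/\Delta$.*

*Proof.* In the first case, (4) gives $|\mu|^3\in[0.45,0.55]$, hence $3|\mu|^2(1-|\mu|^2)\ge0.65$. It follows that
$$|\langle(z_\theta-\langle z_\theta\rangle\mathbf 1)\overline{w_\theta}\rangle|\ge0.63.$$
The vector $w_\theta$ lies in the column span and $\|w_\theta\|\le6$, which proves the first claim.

For the second, the rows of $A$ are exchangeable, so $\mathbf E\Pi_A$ commutes with all permutations. It therefore acts on $\mathbf 1^\perp$ as a scalar. Its trace is at most $q$, so this scalar is at most $q/(m-1)\le2/\Delta$. ∎

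**Step 4: Proof of (a).** The idea is that a regular generator can produce two plausible points at an intermediate distance. Their quotient then reveals the column span of $A$.

Run the learner and project each complex coordinate of $\hat g$ onto the unit disc. This increases neither its error nor its Lipschitz constant. Let $U,U'\sim\mathcal U_{d'}$ be independent. Let $U^{(k)}$ be $U$ with its first $k$ coordinates replaced by those of $U'$, and set
$$z^{(k)}=\hat g(U)\,\overline{\hat g(U^{(k)})},\qquad a_k=\mathbf E|\langle z^{(k)}\rangle|.$$

The test proceeds as follows.

1. It estimates every $a_k$ to within $\tau$, with overall probability $0.99$, using $O(\log T)$ simulations for each.
2. It selects the $k$ whose estimate is closest to $1/2$ and draws a fresh $z=z^{(k)}$.
3. It rejects if $\Theta_A(z)\ge0.05$.

Suppose the data come from $P_{g_0}$. Then $z$ is independent of $A$. By Lemma 7.2, the rejection probability averaged over $A$ is at most $800/\Delta\le0.01$. It is therefore at most $0.1$ for 90% of the matrices.

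Suppose now that the data come from $P_{g_A}$, that $A$ is typical, and that the learner succeeds. By (5), $U$ can be coupled with a uniform $\theta$ so that $\mathbf E\|\hat g(U)-z_\theta\|\le2\tau$. The set $\mathcal S=\{z_\theta:\theta\in[0,1]^q\}$ is closed under products and conjugation, and each $U^{(k)}$ is uniform. Hence
$$\mathbf E\min_{z'\in\mathcal S}\|z^{(k)}-z'\|\le4\tau\qquad\text{for all }k.$$

The same coupling gives $a_0\ge1-4\tau$. Two independent copies of it give
$$a_{d'}\le4\tau+\mathbf E|\langle z_\theta\rangle|\le4\tau+m^{-1/2},$$
because distinct rows define orthogonal characters.

Regularity gives $|a_k-a_{k-1}|\le\tau$, so some $a_k$ is within $\tau$ of $1/2$. When the estimates are accurate, the selected one is within $3\tau$. Regularity also makes $|\langle z^{(k)}\rangle|$ a $2\tau$-Lipschitz function of $(U,U')$. By (1), its variance is at most $\tau^2$.

By the inequalities of Markov and Chebyshev, with probability at least $0.9$ there is $z'\in\mathcal S$ with $\|z-z'\|\le0.01$ and $|\langle z'\rangle|\in[0.46,0.54]$. Lemma 7.2 then gives $\Theta_A(z)\ge0.09$.

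Including the learner's failure probability, the test rejects $P_{g_A}^{\otimes n}$ with probability at least $0.8$. So Lemma 7.1 applies to at least 88% of the matrices.

**Step 5: Proof of (b).** Let $Y\in\mathbb C^m$ be the output of the sampler, and let $B(Y)$ be the vector of signs of the real parts of its coordinates.

Suppose $Y$ is coupled with a vector $y$ whose coordinates are each uniform modulo 1, and that $\mathbf E\|Y-\mathsf e(y)\|\le2\tau$. A disagreement of signs in coordinate $j$ forces $|Y_j-e^{2\pi\mathrm iy_j}|\ge|\cos2\pi y_j|$. Moreover, $\mathbf P(|\cos2\pi y_j|\le x)\le x$. The expected fraction of disagreements is thus at most
$$\min_{x>0}(x+2\tau/x)<0.03.$$
The binary entropy of $0.03$ is below $0.2$. By subadditivity and concavity, the Shannon entropies of $B(Y)$ and $B(\mathsf e(y))$ differ by at most $0.2m$ bits.

If the learner succeeds on $P_{g_0}$, take $y=v$. Then $B(Y)$ has entropy at least $0.8m$.

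If it succeeds on $P_{g_A}$ with $A$ typical, take $y=A\theta$. The vector $B(z_\theta)$ is constant on each cell of an arrangement of $6m$ hyperplanes in $\mathbb R^q$. There are at most $(6e\Delta)^q\le2^{0.1m}$ cells. So $B(Y)$ has entropy at most $0.3m$.

We now use the following known fact. Given a circuit and an integer $k$, consider the promise problem of deciding whether its output on a uniform input has entropy at least $k+1$ or at most $k-1$. This problem has a statistical zero-knowledge proof (Goldreich et al., 1999). It therefore belongs to AM (Aiello and Håstad, 1991), and so has nondeterministic circuits of polynomial size.

Apply such a circuit to the sampler of $B(Y)$, with $k=\lfloor m/2\rfloor$. The resulting test accepts $P_{g_0}^{\otimes n}$ with probability at least $0.9$. For typical $A$, it accepts $P_{g_A}^{\otimes n}$ with probability at most $0.1$. Lemma 7.1 completes the proof. ∎

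### 7.2. Proof of the upper bound in Theorem 2

The estimator is a minimum distance estimator in the spirit of Yatracos (1985), combined with the random projections of Johnson and Lindenstrauss (1984). By scaling, assume $L=1$.

Fix an accuracy $t\in(0,\sqrt d]$ and set $p=\lceil20d\log(2+\sqrt d/t)\rceil$. Let $\mathcal H$ be the set of 2-Lipschitz maps from $[0,1]^d$ to $\mathbb R^p$, and let $\mathcal H_0$ consist of those with mean zero. Let $\Gamma$ be a $p\times D$ matrix with independent $\mathcal N(0,1/p)$ entries. Put
$$\operatorname{err}_\Gamma(g)=\inf_{h\in\mathcal H}\mathbf E_U|\Gamma g(U)-h(U)|.$$

**Lemma 7.3.** *For $g,g'\in\mathcal G_1$,*
$$\mathbf E_\Gamma\operatorname{err}_\Gamma(g)\le4t,\qquad\mathsf W_1(P_g,P_{g'})\le4\,\mathbf E_\Gamma\mathsf W_1(P_{\Gamma g},P_{\Gamma g'})+10t.$$

*Proof.* Take a grid $\mathcal N$ with at most $(1+\sqrt d/t)^d$ points and a rounding map satisfying $|u-[u]|\le t$. For a unit vector $x$, we have
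$$\mathbf E|\Gamma x|\le1,\qquad\mathbf P(|\Gamma x|>1+s)\le e^{-ps^2/2},\qquad\mathbf P(|\Gamma x|<1/2)\le e^{-p/4}.$$

The Lipschitz constant $\Lambda$ of $\Gamma g$ on $\mathcal N$ therefore satisfies $\mathbf E(\Lambda-2)_+\le|\mathcal N|^2e^{-p/2}\le t/\sqrt d$. Shrink this restriction towards one of its values by the factor $2/(\Lambda\vee2)$. By Kirszbraun's theorem, the result extends to some $h\in\mathcal H$. Then
$$|\Gamma g(u)-h(u)|\le|\Gamma(g(u)-g([u]))|+(\Lambda-2)_+\sqrt d+2t,$$
which proves the first claim.

With probability at least $1-4|\mathcal N|^2e^{-p/4}\ge1/2$, the map $\Gamma$ shrinks no distance in $g(\mathcal N)\cup g'(\mathcal N)$ by more than a factor 2. This proves the second claim for the rounded maps, without the term $10t$. Undoing the rounding costs $2t+8t$. ∎

**Lemma 7.4.** *The set $\mathcal H_0$ has a $Ct$-net in $L^2(\mathcal U_d)$ of log-cardinality at most $H$, where, for integers $k,J\ge0$,*

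*(i) $H=Cp\binom{d+k}k\log(k+2)$ if $t=\sqrt{d/(k+1)}$;*

*(ii) $H=pC^d2^{Jd}$ if $t=2^{-J}$.*

*Proof.* Expand $h$ in the orthonormal cosine basis of the cube, with coefficients $c_\nu\in\mathbb R^p$ for $\nu\in\mathbb N^d$. Its Jacobian has $d$ columns, each of norm at most 2. Hence $\pi^2\sum_\nu|\nu|^2|c_\nu|^2\le4d$.

Let $\Pi_k$ retain the terms with $|\nu|_1\le k$. Its range has dimension $p\binom{d+k}k$. Since $|\nu|^2\ge|\nu|_1\vee(|\nu|_1^2/d)$, we obtain
$$\|h-\Pi_kh\|_2\le\sqrt{\frac d{k+1}}\wedge\frac d{k+1}.$$
In particular, $\|h\|_2\le\sqrt d$. The volumetric covering bound for a Euclidean ball gives (i).

For (ii), let $h_j=\Pi_{2^jd}h$ and $h_{-1}=0$, so that $\|h-h_j\|_2\le2^{-j}$. The increment $h_j-h_{j-1}$ has norm at most $2^{1-j}\sqrt d$. It lies in a space of dimension at most $p(2e2^j)^d$. Cover it at accuracy $2^{j-2J}$ for each $0\le j\le J$. The total error is at most $3t$, and the log-cardinality is at most
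$$\sum_{j=0}^Jp(2e2^j)^d\log\big(1+4\sqrt d\,4^{J-j}\big)\le pC^d2^{Jd}.$$
Moving either net into $\mathcal H_0$ at most doubles its radius. ∎

**Lemma 7.5.** *Let $\mathcal K$ be a finite family of real 2-Lipschitz functions on the cube, and let $H'\ge1\vee\log(2|\mathcal K|)$. Then*
$$\mathbf E\max_{\varphi\in\mathcal K}\Big|\frac1n\sum_i\varphi(U_i)-\mathbf E\varphi(U)\Big|\le C\,S(H'),\qquad S(H')=\sqrt{\frac{H'}n}\,\Big(1\wedge\frac{\sqrt d}{(H')^{1/d}}\Big).$$

*Proof.* The bound $C\sqrt{H'/n}$ follows from (1). For the other bound, we stop the dyadic argument of Dudley (1969) at the level $J$ satisfying $2^{Jd}\le H'<2^{(J+1)d}$.

Let $\varphi_j$ be the average of $\varphi$ on dyadic cubes of side $2^{-j}$. Then $|\varphi_j-\varphi_{j-1}|\le4\sqrt d\,2^{-j}$. The empirical cell probabilities at level $j$ have expected $\ell_1$ error at most $\sqrt{2^{jd}/n}$. As $d\ge3$, the levels $j\le J$ contribute at most $C\sqrt d\,2^{-J}\sqrt{2^{Jd}/n}$.

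The remainder $\varphi-\varphi_J$ is bounded by $2\sqrt d\,2^{-J}$. By Hoeffding's inequality it contributes at most $C\sqrt d\,2^{-J}\sqrt{H'/n}$. ∎

**The discriminators.** Elements of $\mathcal H_0$ are bounded by $R=2\sqrt d$. For each ordered pair in the net of Lemma 7.4, take a 1-Lipschitz Kantorovich potential $f$ between the two image laws, with $f(0)=0$. Clip $f(y)$ to the interval with endpoints $\pm(2R-|y|)_+$. This preserves the Lipschitz constant and the values on $\{|y|\le R\}$.

Let $\mathcal F$ consist of all translates of these functions and all linear forms of norm one. For $h,h'\in\mathcal H$,
$$\mathsf W_1(P_h,P_{h'})\le3\,\mathsf d_{\mathcal F}(P_h,P_{h'})+Ct.\tag{6}$$
Indeed, let $a,a'$ be the means of $h,h'$. Let $f$ be the potential attached to the net points nearest to $h-a$ and $h'-a'$. Then
$$\begin{aligned}\mathsf W_1(P_h,P_{h'})&\le|a-a'|+\mathbf Ef(h-a)-\mathbf Ef(h'-a')+Ct\\&\le2|a-a'|+\mathbf Ef(h-a)-\mathbf Ef(h'-a)+Ct,\end{aligned}$$
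and the linear forms control $|a-a'|$.

**The estimator.** Let $s=\lfloor\varepsilon n\rfloor$. Let $\mathrm{TM}$ denote the mean of $n$ numbers after the $s$ smallest and the $s$ largest are removed. Define
$$\Psi(g)=\mathbf E_\Gamma\sup_{f\in\mathcal F}\big|\mathbf E_Uf(\Gamma g(U))-\mathrm{TM}\big(f(\Gamma X_1),\dots,f(\Gamma X_n)\big)\big|.$$
Let $\hat g$ minimize $\Psi$ up to $t$ over a countable uniformly dense subset of $\mathcal G_1$. Lemma 7.3 and (6) give
$$\mathsf W_1(P_{\hat g},P_{g^*})\le12\,\mathbf E_\Gamma\mathsf d_{\mathcal F}(P_{\Gamma\hat g},P_{\Gamma g^*})+Ct\le24\,\Psi(g^*)+Ct.\tag{7}$$

**The stochastic error.** Fix $\Gamma$, and choose $h\in\mathcal H$ attaining $\operatorname{err}_\Gamma(g^*)$ up to $t$. A translated potential vanishes on the range of $h$ unless its centre is within $3R$ of the mean of $h$. Discretize these centres at accuracy $t$, and the linear forms at accuracy $t/R$.

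We obtain a family $\mathcal K$ of centred 2-Lipschitz functions with $\log|\mathcal K|\le CH$. Every function $f\circ h-\mathbf Ef(h(U))$, $f\in\mathcal F$, is uniformly within $2t$ of some $\varphi\in\mathcal K$. With $Y_i=g^*(U_i)+\xi_i$, it follows that
$$\big|f(\Gamma Y_i)-\mathbf E_Uf(\Gamma g^*(U))-\varphi(U_i)\big|\le b_i,$$
where
$$b_i=|\Gamma\xi_i|+|\Gamma g^*(U_i)-h(U_i)|+\operatorname{err}_\Gamma(g^*)+3t.$$

Changing $s$ entries of a list shifts its order statistics by at most $s$ positions. So the trimmed mean of the $f(\Gamma X_i)$ lies between the means of the $n-2s$ smallest and the $n-2s$ largest values $f(\Gamma Y_i)$. Since $n-2s\ge n/2$, for any $\lambda>0$ the supremum in $\Psi(g^*)$ is at most
$$\frac2n\sum_ib_i+4\varepsilon\lambda+\frac2n\max_{\varphi\in\mathcal K}\Big\{\Big|\sum_i\varphi(U_i)\Big|+\sum_i(|\varphi(U_i)|-\lambda)_+\Big\}.$$

Take $\lambda=C\sqrt{d\wedge\log(1/\varepsilon)}$. By (1) and the bound $|\varphi|\le2\sqrt d$, we have $\mathbf E(|\varphi(U)|-\lambda)_+\le\varepsilon$. Apply Lemma 7.5 to the functions $\varphi$ and $(|\varphi|-\lambda)_+$, and average over $\Gamma$. With (7), this gives
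$$\mathbf E\,\mathsf W_1(P_{\hat g},P_{g^*})\le C\{t+S(CH)+\sigma+\varepsilon\lambda\}.$$

**Choice of $t$.** If $n\le e^d$, use case (i) of Lemma 7.4 with $k=\lfloor\kappa/10\rfloor$, so that $t\le\sqrt{10}\,r_{n,d}$. By (2), $(11d/k)^k\le n$, where the left side is read as 1 if $k=0$. Thus $\binom{d+k}k\le(2ed/k)^k\le2^{-k}n$, and
$$H/n\le Cd\,2^{-k}\log^2(k+2)\le Ct^2.$$

Let $C_0$ be a large universal constant. If $e^d<n<C_0^d\log n$, the same computation applies with $k=\lfloor d/10\rfloor$. It gives $t+S(CH)\le C\le CC_0(\log n/n)^{1/d}$.

In the remaining case, use (ii) with the largest $J$ such that $2^{Jd}C_0^d\log n\le n$. Then $t\le2C_0(\log n/n)^{1/d}$ and $p\le Cd\log n$. For $C_0$ large enough we have $CH\le n/d$, so $S(CH)\le(d/n)^{1/d}\le2n^{-1/d}$. ∎

### 7.3. Proof of the lower bound in Theorem 2

Assume $L=1$. It suffices to obtain each of the three terms separately. For the first we use the classical method of conditioning a Gaussian prior on noiseless evaluations.

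**Step 1: A random generator.** Let $p=D-d$, so that $p\ge d$ and $n\le e^{2p}$. Set
$$(k,M)=\begin{cases}(\lceil\kappa\rceil,3),&n\le e^d,\\(d,\lceil n^{1/d}\rceil),&n>e^d.\end{cases}$$
Let $\Omega$ be the set of vectors in $\{-M,\dots,M\}^d$ with exactly $k$ nonzero entries. By (2), its size $N=\binom dk(2M)^k$ is at least $2n$. Put $a=\sqrt{d/k}/M$, which is at least $r_{n,d}/5$.

Let $e_1,\dots,e_N$ be the functions $\sqrt2\cos(2\pi\omega\cdot u)$ and $\sqrt2\sin(2\pi\omega\cdot u)$, with one $\omega$ from each pair $\pm\omega$ in $\Omega$. They are orthonormal and satisfy $\sum_ie_i^2\equiv N$. With independent $Z_i\sim\mathcal N(0,I_p)$, define
$$\phi=\frac a{\sqrt{pN}}\sum_{i=1}^NZ_ie_i.$$

**Lemma 7.6.** *There are constants $C_j$ such that, for all $u_0$, $j\ge1$ and $R>0$,*
$$\mathbf P\Big(\sup_{|u-u_0|\le1/M}\|\mathtt D^j\phi(u)\|>C_jM^{j-1}\Big)\le e^{-10jp},$$
$$\mathbf P\Big(\sup_{|u-u_0|\le R}|\phi(u)-\phi(u_0)|>C_1R\Big)\le e^{-10p}.$$

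*Proof.* Let $\omega$ be uniform in $\Omega$ and $|v|\le1$. Khintchine's inequality gives
$$\mathbf E(\omega\cdot v)^{2j}\le C_jM^{2j}\,\mathbf E\Big(\sum_{i:\,\omega_i\ne0}v_i^2\Big)^j\le C_jM^{2j}k/d.$$
By Hölder's inequality, the Gaussian variable $w\cdot\mathtt D^j\phi(u)[v_1,\dots,v_j]$ has standard deviation at most $C_jM^{j-1}/\sqrt p$ whenever $|w|,|v_l|\le1$.

Use this bound at orders $j$ and $j+1$. The canonical distance of the process is then at most $C_jM^{j-1}/\sqrt p$ times the Euclidean distance between the parameters $(M(u-u_0),v_1,\dots,v_j,w)$. These parameters range over $j+2$ unit balls of total dimension at most $(j+2)p$. Dudley's entropy bound shows that the expected supremum is at most $C_jM^{j-1}$. Gaussian concentration gives the first claim.

The same argument applied to $w\cdot(\phi(u)-\phi(u_0))$ gives the second claim. Here the parameters are $((u-u_0)/R,w)$ and the scale is $CR/\sqrt p$. ∎

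Let $G$ be the set of $u\in[0,1]^d$ such that $|\phi(v)-\phi(u)|\le2C_1|v-u|$ for all $v\in[0,1]^d$. Apply the lemma with $j=1$, and with $R=2^l/M$ for $1\le l\le\lceil\log_2(M\sqrt d)\rceil$. There are at most $e^{2p}$ events, so
$$\mathbf P(u\notin G)\le e^{-8p}\qquad\text{for every }u.\tag{8}$$

By Kirszbraun's theorem, $\phi|_G$ has a $2C_1$-Lipschitz extension to the cube. Let $\tilde\phi$ be the one of least $L^2$ norm. For a small constant $c_0$, the map $g(u)=c_0(u,\tilde\phi(u))$ belongs to $\mathcal G_1$.

**Step 2: Two generators with the same data.** Given $U_1,\dots,U_n$, let $V$ be the subspace of $\operatorname{span}(e_1,\dots,e_N)$ vanishing at all these points. Its dimension is at least $N/2$. Form $\phi'$ by independently resampling the component in $V$ of each coordinate of $\phi$.

Then $\phi'$ has the law of $\phi$, is independent of the $U_i$, and agrees with $\phi$ at each $U_i$. Conditionally on the $U_i$,
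$$\phi(u)-\phi'(u)\sim\mathcal N\big(0,\,2a^2s(u)I_p/p\big),\qquad0\le s\le1,\quad\int s\ge1/2.$$
Let $\chi(x)=1-e^{-x}$. Then
$$\mathbf E\int\chi\big(|\phi-\phi'|^2/a^2\big)=\mathbf E\int\big\{1-(1+4s/p)^{-p/2}\big\}\ge\mathbf E\int\frac{2s}3\ge\frac13.$$

Define $G',\tilde\phi',g'$ from $\phi'$ as in Step 1. The function
$$f(x,y)=a\,\chi\big(|y-\tilde\phi(x)|^2/a^2\big)\tag{9}$$
is $C$-Lipschitz and vanishes on the graph of $\tilde\phi$. Consequently,
$$\mathsf W_1(P_g,P_{g'})\ge ca\int_{G\cap G'}\chi\big(|\phi-\phi'|^2/a^2\big).$$

On the event $\mathcal A$ that all the $U_i$ lie in $G\cap G'$, the two generators produce identical data. The triangle inequality and (8) give
$$2\mathfrak R\ge\mathbf E[\mathbf 1_{\mathcal A}\mathsf W_1(P_g,P_{g'})]\ge ca\big\{1/3-2(n+1)e^{-8p}\big\}\ge c\,r_{n,d}.$$

**Step 3: Noise and contamination.** As in Schreuder et al. (2021), two constant generators at distance $\sigma$ can produce the same data. Hence $\mathfrak R\ge\sigma/2$.

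By monotonicity in $\varepsilon$, we may assume $0<\varepsilon\le2e^{-3}$. Let $Z=d^{-1/2}\sum_j(u_j-1/2)$ with $u\sim\mathcal U_d$. Let $F$ be its distribution function, and set
$$\psi(z)=F^{-1}\big((1-\varepsilon/2)F(z)\big).$$
The density of $Z$ is log-concave, so $F'\circ F^{-1}$ is concave and nonnegative. This implies $0\le\psi'\le1$. Placed on a coordinate axis, both $Z$ and $\psi(Z)$ therefore define generators in $\mathcal G_1$.

The law of $\psi(Z)$ is that of $Z$ conditioned on $Z\le z_\varepsilon$, where $z_\varepsilon=F^{-1}(1-\varepsilon/2)$. The two laws are at total variation distance $\varepsilon/2$, and their means differ by at least $\varepsilon z_\varepsilon/2$.

Couple the two samples optimally, one observation at a time. With probability at least $1/2$ they differ in at most $\varepsilon n$ places, and the adversary can then turn one into the other. It follows that $\mathfrak R\ge\varepsilon z_\varepsilon/8$.

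Finally, split the coordinates into $b=d\wedge\lfloor\log(2/\varepsilon)/3\rfloor$ blocks, each of size at least $d/(2b)$. By symmetry and the Paley–Zygmund inequality, each centred block sum exceeds $\sqrt{d/(96b)}$ with probability at least $3/32>e^{-3}$. Thus
$$\mathbf P\big(Z\ge\sqrt{b/96}\big)\ge e^{-3b}\ge\varepsilon/2,$$
and $z_\varepsilon\ge c\sqrt{d\wedge\log(1/\varepsilon)}$. ∎

### 7.4. Proof of Theorem 3

The upper bound follows from Theorem 2, since $\mathcal G^\beta\subset\mathcal G_1$ and $\mathsf d_{\mathcal F^\beta}\le\mathsf W_1$.

For the lower bound, use the field $\phi$ of Section 7.3. Now $M=3$, $a\ge1/3$ and $p\ge d\log(ed)$. The cube is covered by at most $(ed)^d\le e^p$ balls of radius $1/3$. By Lemma 7.6 and periodicity, with probability at least $1-e^{-8p}$ we have $\|\mathtt D^j\phi\|\le C_j3^{j-1}$ on $\mathbb R^d$ for all $j\ge1$.

On this event, set $\tilde\phi=\phi$ and $G=[0,1]^d$. Otherwise set $\tilde\phi=0$ and $G=\emptyset$. Then (8) still holds, and $g\in\mathcal G^\beta$ if $c_0$ is small enough in terms of $\beta$.

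The $j$-th differential of $z\mapsto a\chi(|z|^2/a^2)$ has norm at most $C_ja^{1-j}\le C_j3^{j-1}$. By the chain rule, the function $f$ in (9) has dimension-free bounds on its derivatives of orders $1$ to $\beta$. Hence $c_\beta f(\cdot/c_0)\in\mathcal F^\beta$. Step 2 of Section 7.3 now applies with $\mathsf d_{\mathcal F^\beta}$ in place of $\mathsf W_1$. ∎
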